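\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bs}{\backslash}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\tL}{\mathfrak{t}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Xd}{\widetilde X^{d}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rnk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
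\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{bmrk}[thrm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Torsion growth via the compact dual]{Torsion growth in the cohomology of arithmetic groups via the compact dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M\"uller and Pfaff showed that the torsion in the cohomology of certain
cocompact arithmetic subgroups of $\SO^0(p,q)$ and $\SL_3(\R)$ grows
exponentially with the weight of the coefficient module. We give a short proof.
The analytic torsion is read off from a one-dimensional theta series on the
compact dual, so that neither the trace formula nor the Plancherel formula is
needed.
\end{abstract}

\maketitle

\section{Introduction}

Consider a symmetric space $\widetilde X=G/K$ of noncompact type, a torsion
free cocompact arithmetic group $\Gamma\subset G$, and the quotient
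$X=\Gamma\bs\widetilde X$. An arithmetic $\Gamma$-module is a $\Gamma$-stable
lattice $M$ in a rational representation of the $\Q$-group which defines
$\Gamma$. The torsion in $H^*(\Gamma,M)$ is expected to be large when the
complex ranks of $G$ and $K$ differ by one. Bergeron and Venkatesh \cite{BV}
established results of this kind for fixed $M$ and shrinking $\Gamma$. The
opposite situation, in which $\Gamma$ is fixed and $M$ grows, was treated by
Marshall and M\"uller \cite{MaM} for hyperbolic $3$-manifolds, and by M\"uller
and Pfaff \cite{MP1} for $G=\SO^0(p,q)$ with $p,q$ odd and for $G=\SL_3(\R)$.
Our purpose is to give a simpler proof of the results of \cite{MP1}, including
the asymptotic formula for the analytic torsion on which they depend.

We begin with the orthogonal groups. Fix once and for all a totally real field
$F\subset\R$ of degree $d>1$. Let $p\geq q$ be odd, $p>1$, and write
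$p+q=2n+2$. Let $Q$ be a quadratic form over $F$ which has signature $(p,q)$
and is positive definite at the other real places. Put $\bG=\SO_Q$. We say that
$\Gamma\subset\bG(F)\cap\SO^0(p,q)$ is derived from $Q$ if it is commensurable
with $\bG(\mathcal O_F)$. The $\Q$-group defining $\Gamma$ is then
$\Res_{F/\Q}\bG$. Give the compact dual $\Xd=\SO(p+q)/(\SO(p)\times\SO(q))$ the
metric corresponding to that of $\widetilde X$, and set
\[
C_{p,q}=\frac{(-1)^{(pq-1)/2}\,2^{\epsilon(q)}\pi}{\vol(\Xd)}
\binom{n}{(p-1)/2},\qquad
\epsilon(q)=\begin{cases}0,&q=1,\\ 1,&q>1.\end{cases}
\]
The main theorem is \cite[Theorem 1.1]{MP1}. We do not need the assumption made
there that $F/\Q$ is Galois.

\begin{thrm}\label{T1}
Let $\Gamma\subset\SO^0(p,q)$ be a torsion free cocompact arithmetic group
derived from $Q$. There are arithmetic $\Gamma$-modules $M_m$, $m\geq1$, such
that all groups $H^j(\Gamma,M_m)$ are finite and, as $m\to\infty$,
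\[
\sum_{j\geq0}(-1)^j\log|H^j(\Gamma,M_m)|
=-C_{p,q}\vol(X)\,m\rnk_\Z M_m+O(\rnk_\Z M_m).
\]
The rank of $M_m$ is a polynomial in $m$ with leading term
$C\,d\,m^{dn(n+1)/2}$, where, for the fixed field $F$, the constant $C>0$
depends only on $n$.
\end{thrm}

In particular, the sum of the $\log|H^j(\Gamma,M_m)|$ over
$j\equiv(pq+1)/2 \pmod 2$ grows at least like a positive multiple of
$m^{dn(n+1)/2+1}$.

The same argument applies to $\SL_3(\R)$, with $\Xd=\SU(3)/\SO(3)$. Let
$\omega_1,\omega_2$ be the fundamental weights. For a dominant weight $\Lambda$,
let $V_\Lambda(m)$ be the irreducible real representation of highest weight
$m\Lambda$.

\begin{thrm}\label{T2}
Let $\Gamma\subset\SL_3(\R)$ be a torsion free arithmetic group derived from a
central division algebra of dimension $9$ over $\Q$. Let
$\Lambda=k_1\omega_1+k_2\omega_2$ be dominant with $k_1\neq k_2$. Put $r_m=1$
if $3$ divides $m(k_1-k_2)$, and $r_m=3$ otherwise. Then for $m\geq 1$ there is
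a $\Gamma$-stable lattice $M_\Lambda(m)$ in $V_\Lambda(m)^{\oplus r_m}$. Its
cohomology groups are finite, and as $m\to\infty$,
\[
\sum_{j=0}^5(-1)^j\log|H^j(\Gamma,M_\Lambda(m))|
=-\frac{\pi\vol(X)}{\vol(\Xd)}\,C(\Lambda)\,m\rnk_\Z M_\Lambda(m)
+O(\rnk_\Z M_\Lambda(m)).
\]
Here $C(\Lambda)>0$ is symmetric in $k_1,k_2$, and for $k_1>k_2$ it equals
\[
\frac{4k_1^3+6k_1^2k_2-k_2^3}{6k_1(k_1+k_2)}.
\]
\end{thrm}

This is \cite[Theorem 1.3]{MP1} with two changes. The multiplicity $r_m$ is
absent there, but it cannot be omitted. Also, we obtain $C(\omega_i)=2/3$ in
place of $4/9$. See Remark \ref{R2}.

Let us compare the method with the earlier ones. As in \cite{BV,MaM,MP1}, the
Cheeger--M\"uller theorem turns the alternating sum into an analytic torsion.
The difficulty is to find the asymptotics of that torsion, and \cite{MP1} quotes
them from \cite{MP2}. The proof in \cite{MP2} establishes a spectral gap, passes
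to the $L^2$-torsion by the trace formula, and computes the $L^2$-torsion from
Harish-Chandra's Plancherel formula and the discrete series of a Levi subgroup,
as in \cite{Ol,BV}. There are two other approaches. Bismut, Ma and Zhang
\cite{BMZ} and Q.~Ma \cite{Ma} use Toeplitz operators and local index theory,
and Liu \cite{Liu} uses Bismut's formula for orbital integrals.

We use only the classical heat parametrix, Weyl's formulas for compact groups,
and Poisson summation on $\Z$. The weighted heat trace which defines the torsion
splits into a fixed number of terms $e^{-ta^2}\Theta_\mu(t)$ with $|a|\asymp m$.
Each $\Theta_\mu$ is the heat trace of a virtual bundle whose curvature and
potential are $O(m)$. Its small time expansion is therefore accurate for
$t\ll m^{-1}$, while the factor $e^{-ta^2}$ confines $t$ to the scale $m^{-2}$.
So only the heat coefficients matter. Up to signs and a ratio of volumes they
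are those of the compact dual, where the heat trace is a theta series. The
error obtained in this way is $O(m^{-N})$ for every $N$. This is weaker than
the exponential bound of \cite{MP2}, but much more than the theorems require.

Several ingredients have a history. The proportionality of heat coefficients is
due to Cahn, Gilkey and Wolf \cite{CGW}. The time scale $1/m$ occurs in
\cite{BiV,MP2}. The treatment of $\sum(-1)^jj\bigwedge^j\pL^*$ goes back to
Moscovici and Stanton \cite{MS}, and the torsion of the compact symmetric spaces
themselves was computed by K\"ohler \cite{Ko}. Virtual bundles similar to ours
appear in the theory of Selberg zeta functions, in the work of Bunke and Olbrich
\cite{BO}, who also use the compact dual, and of Shen \cite{Sh}. Our
contribution is the observation that, after the splitting, proportionality holds
uniformly enough in the weight to determine the torsion.

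Section \ref{S2} fixes notation and states the general results that we quote.
The analytic torsion is computed in section \ref{S3}. Theorems \ref{T1} and
\ref{T2} are deduced in sections \ref{S4} and \ref{S5}. No result of \cite{MP1}
or \cite{MP2} is used.

\section{Preliminaries}\label{S2}

Throughout, $(G,K,U)$ is one of the triples
\[
\bigl(\SO^0(p,q),\ \SO(p)\times\SO(q),\ \SO(p+q)\bigr),\qquad
\bigl(\SL_3(\R),\ \SO(3),\ \SU(3)\bigr).
\]
We regard $G$ and $U$ as subgroups of the same complex group, with Lie algebras
$\gL=\kL\oplus\pL$ and $\kL\oplus i\pL$. A positive multiple of the Killing form
defines the metrics on $\widetilde X=G/K$ and $\Xd=U/K$, the lengths of weights,
and the Casimir element $\Omega$. The ratio $\vol(X)/\vol(\Xd)$ does not depend
on the multiple. The dimension of $X$ is odd, and we write it as $D=2l+1$.

We choose maximal tori $T\subset K$ and $H\subset U$ with $T\subset H$, and
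positive roots $\Phi^+$ of $U$ with half sum $\rho$, as follows. A weight will
mean a character of $H$, written additively. The weights trivial on $T$ are the
integral multiples of a single weight $f$.
\begin{itemize}
\item In the orthogonal case $H=\SO(2)^{n+1}$, and $T$ is the product of the
first $n$ factors. The weight lattice is $\Z^{n+1}$,
$\Phi^+=\{e_i\pm e_j: i<j\}$, $\rho=(n,\dots,1,0)$ and $f=e_{n+1}$.
\item For $\SL_3$, in a suitable basis $H$ is diagonal and
$T=\{\diag(z,1,z^{-1})\}$. The weight lattice is $\Z^3/\Z(1,1,1)$,
$\Phi^+=\{e_i-e_j:i<j\}$, $\rho=(2,1,0)$ and $f=e_2$.
\end{itemize}
In both cases some vector of $i\tL$ is positive on all of $\Phi^+$. So the
restrictions of the positive roots to $T$, counted with multiplicity, consist of
a positive system $\Phi_\kL^+$ for $K$, with half sum $\rho_K$, and a remainder
$\Phi_\pL^+$. The weights of $T$ in $\pL_\C$ are $\pm\Phi_\pL^+$, together with
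$0$ taken once. The Weyl groups of $U$ and $K$ are denoted by $W$ and $W_K$.

Scale the metric so that $|f|=1$. Write a weight as $\mu=\mu_T+a(\mu)f$ with
$\mu_T\perp f$, and identify $\mu_T$ with the restriction of $\mu$ to $T$. Let
\[
\varpi(\mu)=\prod_{\alpha\in\Phi^+}
\frac{\langle\mu,\alpha\rangle}{\langle\rho,\alpha\rangle},\qquad
P_\mu(x)=\varpi(\mu_T+xf).
\]
In the two cases we have, respectively,
\begin{align}
a(\mu)&=\mu_{n+1},&
\varpi(\mu)&=\prod_{i<j}\frac{\mu_i^2-\mu_j^2}{\rho_i^2-\rho_j^2},
\label{dimSO}\\
a(\mu)&=\mu_2-\frac{\mu_1+\mu_3}2,&
\varpi(\mu)&=\frac h2\Bigl(\frac{h^2}4-a(\mu)^2\Bigr),\quad h=\mu_1-\mu_3.
\label{dimSL}
\end{align}
Thus $P_\mu$ is an even polynomial of degree at most $2l$.

For a strictly dominant weight $\lambda$, let $\sigma_\lambda$ be the
irreducible representation of $U$, and of $G$, with highest weight
$\lambda-\rho$. It has dimension $\varpi(\lambda)$ and Casimir eigenvalue
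$|\lambda|^2-|\rho|^2$. Its character is $S_\lambda/S_\rho$, where
\[
S_\lambda=\sum_{w\in W}\sgn(w)\xi^{w\lambda},\qquad
S_\rho=\xi^\rho\prod_{\alpha\in\Phi^+}(1-\xi^{-\alpha}),
\]
and $\xi^\mu$ is the weight $\mu$ regarded as a function on $H$. We use the same
letter for $\nu\in\widehat K$ and for its highest weight. Its character is
$\chi_\nu$, and its Casimir eigenvalue is $c(\nu)=|\nu+\rho_K|^2-|\rho_K|^2$.

Let $\varphi$ be a unitary representation of $\Gamma$ of finite dimension $r$.
Each $\nu\in\widehat K$ defines Hermitian bundles with canonical connections on
$\Xd$ and on $X$. We twist the one on $X$ by the flat bundle of $\varphi$. The
Bochner Laplacians $\nabla^*\nabla$ of these bundles are
\begin{equation}\label{bochner}
L_\nu^d=\Omega-c(\nu)\quad\text{on }\Xd,\qquad
L_\nu=-\Omega+c(\nu)\quad\text{on }X.
\end{equation}
The $j$-forms on $X$ with values in the flat bundle of
$\sigma_\lambda\otimes\varphi$ are the sections of the twisted bundle attached
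to the $K$-module $\bigwedge^j\pL^*\otimes\sigma_\lambda$. For the fibre metric
given by a $U$-invariant inner product, Kuga's lemma \cite[(6.9)]{MM} says that
the Hodge Laplacian is $\Delta_j=-\Omega+|\lambda|^2-|\rho|^2$. This is a local
identity, unaffected by $\varphi$. Hence
\begin{equation}\label{kuga}
\Delta_j=L_\nu-c(\nu)+|\lambda|^2-|\rho|^2
\quad\text{on each summand of type }\nu.
\end{equation}

Let $\theta$ be the Cartan involution. We use the vanishing theorem
\begin{equation}\label{vanish}
H^*(\Gamma,\sigma_\lambda\otimes\varphi)=0\qquad\text{if }
\sigma_\lambda\circ\theta\not\cong\sigma_\lambda.
\end{equation}
Indeed, this cohomology is a sum of spaces
$H^*(\gL,K;\mathcal H\otimes\sigma_\lambda)$ with $\mathcal H$ irreducible
unitary \cite[Chapter VII]{BW}, and these vanish by
\cite[Chapter II, Proposition 6.12]{BW}. For a highest weight $\Lambda$, the
hypothesis of \eqref{vanish} reads $\Lambda_{n+1}\neq0$ in the orthogonal case
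and $k_1\neq k_2$ for $\SL_3$. By \eqref{dimSO}, \eqref{dimSL} and dominance, it
is equivalent to
\begin{equation}\label{nondeg}
a(w\Lambda)\neq0\qquad\text{for all }w\in W.
\end{equation}

The analytic torsion of an acyclic flat bundle $V$ with a fibre metric is
defined by
\begin{equation}\label{defT}
\log T_X(V)=\frac12\,\frac{d}{ds}\Big|_{s=0}\frac1{\Gamma(s)}
\int_0^\infty t^{s-1}\Theta(t)\,dt,\qquad
\Theta(t)=\sum_j(-1)^jj\Tr e^{-t\Delta_j}.
\end{equation}
It is additive in $V$. M\"uller's extension of the Cheeger--M\"uller theorem
\cite[Theorem 1]{Mu} states that on a closed manifold of odd dimension, if $V$
is acyclic and its holonomy satisfies $|\det|=1$, then $T_X(V)$ equals the
Reidemeister torsion, whatever the metrics. This applies to $V=M\otimes\C$ for a
$\Gamma$-lattice $M$, provided $V$ is acyclic. By the elementary divisor
theorem, the simplicial cochain complex of $X$ with coefficients in $M$ is then
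a direct sum of complexes $\Z\xrightarrow{\,k\,}\Z$ with $k\geq1$. Such a
summand in degrees $j-1,j$ contributes $\Z/k$ to $H^j$ and $(-1)^{j+1}\log k$ to
the logarithm of the Reidemeister torsion. So the cohomology of $M$ is finite,
and we have the well-known identity (cf.\ \cite[section 2.2]{BV})
\begin{equation}\label{CM}
\sum_j(-1)^j\log|H^j(\Gamma,M)|=-\log T_X(M\otimes\C).
\end{equation}

\section{Analytic torsion and the compact dual}\label{S3}

In this section $\Gamma$ may be any torsion free cocompact lattice in $G$. We
first compare the heat traces on $X$ and on $\Xd$, with a remainder that is
uniform in the bundle.

\begin{lem}\label{heat}
For $\nu\in\widehat K$ and $v\in\R$ there are numbers $b_j=b_j(\nu,v)$, $j\geq0$,
with the following properties. For every integer $N>D$, every
$R\geq\max(1,|\nu|,|v|)$ and every $t>0$,
\begin{equation}\label{unif}
\Bigl|\Tr e^{-t(L_\nu+v)}-r\vol(X)\sum_{j<N}b_jt^{j-D/2}\Bigr|
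\leq C\,r\dim(\nu)\,t^{-D/2}(Rt)^Ne^{Rt},
\end{equation}
where $C$ depends only on $N$ and $X$. Moreover, as $t\to0$,
\begin{equation}\label{dual}
\Tr e^{-t(L^d_\nu-v)}\sim\vol(\Xd)\sum_{j\geq0}(-1)^jb_jt^{j-D/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal B\subset\pL$ be a closed ball about $0$ whose radius is less than
the injectivity radii of $X$ and $\Xd$. For $\kappa\in[-1,1]$, the pullback of
the Maurer--Cartan form by $y\mapsto g\exp(\sqrt\kappa\,y)$, $y\in\mathcal B$,
is $\sqrt\kappa\,\vartheta_\kappa^\pL+\kappa\,\vartheta_\kappa^\kL$, where
\[
\vartheta_\kappa^\pL=\sum_{j\geq0}\kappa^j\frac{(\ad y)^{2j}}{(2j+1)!}\,dy,
\qquad
\vartheta_\kappa^\kL=-\sum_{j\geq0}\kappa^j\frac{(\ad y)^{2j+1}}{(2j+2)!}\,dy
\]
take values in $\pL$ and $\kL$. Give $\mathcal B$ the metric
$|\vartheta_\kappa^\pL|^2$, with density $J$, and put
\[
\nabla=d+\kappa\,\nu(\vartheta_\kappa^\kL),\qquad
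\mathcal L_\kappa=\nabla^*\nabla+\kappa v.
\]
Multiply the metrics of $X$ and $\Xd$ by $R$, and use normal coordinates and a
radially parallel frame at any point. Taking $g\in G$, we see that
$R^{-1}(L_\nu+v)$ is a sum of $r$ copies of $\mathcal L_{1/R}$. Taking $g\in U$,
we see that $R^{-1}(L^d_\nu-v)$ is $\mathcal L_{-1/R}$. Since
$\|\nu(Y)\|\leq|\nu||Y|$ for $Y\in\kL$, each derivative of each coefficient of
$\mathcal L_{\pm1/R}$ is bounded on $\mathcal B$, in operator norm,
independently of $\nu$, $v$ and $R$.

We now form the usual parametrix \cite[section 2.5]{BGV}. Let
$\gamma_s(y)=(4\pi s)^{-D/2}e^{-|y|^2/4s}$ and
\[
u_0=J^{-1/2}\operatorname{Id},\qquad
u_j(y)=-J(y)^{-1/2}\int_0^1z^{j-1}
\bigl(J^{1/2}\mathcal L_\kappa u_{j-1}\bigr)(zy)\,dz.
\]
These functions solve the transport equations, so that
\[
(\partial_s+\mathcal L_\kappa)\Bigl(\gamma_s\sum_{j<N}s^ju_j\Bigr)
=\gamma_s\,s^{N-1}\mathcal L_\kappa u_{N-1}.
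\]
For $\kappa=\pm1/R$, the $u_j$ and their derivatives are uniformly bounded, by
induction on $j$. Fix a cutoff $\psi$ supported in the interior of $\mathcal B$
and equal to $1$ near $0$, and put $\Psi_s=\psi\gamma_s\sum_{j<N}s^ju_j$. The
terms of $(\partial_s+\mathcal L_\kappa)\Psi_s$ in which $\psi$ is
differentiated are $O\bigl(s^{-D/2}e^{-c/s}(s^{-1}+s^{N-1})\bigr)$ for some
$c>0$. Hence
\[
\|(\partial_s+\mathcal L_\kappa)\Psi_s\|_\infty\leq Cs^{N-1-D/2}
\qquad\text{for all }s>0.
\]
A solution of $(\partial_s+\nabla^*\nabla)\phi=0$ satisfies
$(\partial_s+d^*d)|\phi|^2=-2|\nabla\phi|^2\leq0$. By the maximum principle,
$e^{-s(L_\nu+v)/R}$ therefore has norm at most $e^s$ for the supremum norm. By
Duhamel's formula, its kernel with pole at the centre of the chart differs from
$\Psi_s\otimes\operatorname{Id}_r$ by at most $Cs^{N-D/2}e^s$. Take the trace at
$y=0$, integrate over $X$, whose volume is now $R^{D/2}\vol(X)$, and put $s=Rt$.
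This gives \eqref{unif} with
\[
b_j=(4\pi)^{-D/2}\kappa^{-j}\tr u_j(0),\qquad\kappa=1/R.
\]

By uniqueness of asymptotic expansions, $b_j$ does not depend on $R$. On the
other hand, the Taylor coefficients at $y=0$ of $J^{\pm1/2}$ and of the
coefficients of $\mathcal L_\kappa$ are polynomials in $\kappa$, and hence so is
$u_j(0)$. Thus $\tr u_j(0)=(4\pi)^{D/2}b_j\kappa^j$ for all $\kappa$. The same
estimate on $\Xd$, with $\kappa=-1/R$, now gives \eqref{dual}.
\end{proof}

Next we introduce the virtual bundles. For a weight $\mu$ and $\nu\in\widehat K$
put
\[
n_\mu(\nu)=\int_T\xi^\mu\,\overline{S_\rho\chi_\nu}\in\Z,\qquad
v_\mu(\nu)=|\mu_T|^2-|\rho|^2-c(\nu),
\]
where the Haar measure of $T$ has mass one.

\begin{lem}\label{char}
\begin{enumerate}
\item[(a)] There is $C$, independent of $\mu$, such that
$\sum_\nu|n_\mu(\nu)|\leq C$, and such that $\bigl||\nu|-|\mu_T|\bigr|\leq C$
whenever $n_\mu(\nu)\neq0$.
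\item[(b)] For every strictly dominant weight $\lambda$,
\[
\sum_j(-1)^jj\,\bigl[{\textstyle\bigwedge^j}\pL^*\otimes\sigma_\lambda:\nu\bigr]
=-\frac1{|W_K|}\sum_{w\in W}\sgn(w)\,n_{w\lambda}(\nu).
\]
\item[(c)] For every weight $\mu$ and every $t>0$,
\[
\sum_\nu n_\mu(\nu)\Tr e^{-t(L^d_\nu-v_\mu(\nu))}
=\sum_{x\in a(\mu)+\Z}P_\mu(x)e^{-tx^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) By the character formula for $K$ we have, on $T$,
\[
S_\rho\chi_\nu=\xi^\rho\prod_{\beta\in\Phi_\pL^+}(1-\xi^{-\beta})
\sum_{u\in W_K}\sgn(u)\,\xi^{u(\nu+\rho_K)-\rho_K}.
\]
So $n_\mu(\nu)$ is a signed count of the pairs $(\Sigma,u)$, with
$\Sigma\subset\Phi^+_\pL$ and $u\in W_K$, for which
\[
u(\nu+\rho_K)=\mu_T-\rho_T+\rho_K+\sum_{\beta\in\Sigma}\beta.
\]
There are only $2^l|W_K|$ pairs. Each of them allows at most one $\nu$, and this
$\nu$ has length $|\mu_T|+O(1)$.

(b) On $T$, the character of $\sum_j(-1)^jj\bigwedge^j\pL^*$ is
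\[
\frac{d}{dz}\Big|_{z=1}\det(1-z\Ad|_\pL)
=-\prod_{\beta\in\Phi_\pL^+}|1-\xi^\beta|^2,
\]
because the weight $0$ occurs exactly once. Its product with the Weyl density
$\prod_{\beta\in\Phi_\kL^+}|1-\xi^\beta|^2$ of $K$ is $-|S_\rho|^2$. By Weyl's
integration and character formulas, the left side of (b) is therefore
$-|W_K|^{-1}\int_TS_\lambda\overline{S_\rho\chi_\nu}$, which is the right side.

(c) By Frobenius reciprocity, $\sigma_\eta$ occurs $[\sigma_\eta:\nu]$ times in
the sections of the bundle of $\nu$ over $\Xd$. By \eqref{bochner},
$L^d_\nu-v_\mu(\nu)$ acts on it by the scalar $|\eta|^2-|\mu_T|^2$, which does
not depend on $\nu$. Furthermore,
\[
\sum_\nu n_\mu(\nu)[\sigma_\eta:\nu]=\int_T\xi^\mu\,\overline{S_\eta}
=\sum_{w\in W,\ w\eta\in\mu+\Z f}\sgn(w).
\]
Every regular weight is uniquely of the form $w\eta$ with $\eta$ strictly
dominant. We have $\sgn(w)\dim\sigma_\eta=\varpi(w\eta)$, and $\varpi$ vanishes
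at the singular weights. So the left side of (c) equals
\[
\sum_{\zeta\in\mu+\Z f}\varpi(\zeta)e^{-t(|\zeta|^2-|\mu_T|^2)}.
\]
It remains to write $\zeta=\mu_T+xf$.
\end{proof}

The two lemmas determine the torsion. For a strictly dominant weight $\lambda$
define
\[
I(\lambda)=\frac1{|W_K|}\sum_{w\in W}\sgn(w)
\int_0^{|a(w\lambda)|}P_{w\lambda}(x)\,dx.
\]

\begin{prop}\label{main}
Let $\Lambda$ be a dominant weight satisfying \eqref{nondeg}, and let
$\lambda=m\Lambda+\rho$. Then for every $N$, as $m\to\infty$,
\[
\log T_X(\sigma_\lambda\otimes\varphi)
=(-1)^l\,r\,\frac{\pi\vol(X)}{\vol(\Xd)}\,I(\lambda)+O(r\,m^{-N}),
\]
uniformly in the unitary representation $\varphi$ and its dimension $r$.
\end{prop}

\begin{proof}
The bundle is acyclic by \eqref{vanish}. For $\mu\in W\lambda$ put
\[
\Theta_\mu(t)=\sum_\nu n_\mu(\nu)\Tr e^{-t(L_\nu+v_\mu(\nu))}.
\]
Since $|\lambda|^2=|\mu_T|^2+a(\mu)^2$, the operator in \eqref{kuga} is
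$L_\nu+v_\mu(\nu)+a(\mu)^2$. Hence Lemma \ref{char}(b) gives
\begin{equation}\label{split}
\Theta(t)=-\frac1{|W_K|}\sum_{w\in W}\sgn(w)\,
e^{-ta(w\lambda)^2}\,\Theta_{w\lambda}(t).
\end{equation}

Fix $\mu=w\lambda$, and write $a=a(\mu)$ and
$P_\mu(x)=\sum_{k=0}^lc_kx^{2k}$. By Poisson summation, the theta series of
Lemma \ref{char}(c) equals
\[
\int_\R P_\mu(x)e^{-tx^2}dx=\sum_{k=0}^lc_k\,\Gamma(k+\tfrac12)\,t^{-k-1/2}
\]
up to a term which vanishes to infinite order as $t\to0$. We compare this with
\eqref{dual}, for fixed $m$. The number
$\sum_\nu n_\mu(\nu)b_j(\nu,v_\mu(\nu))$ must be zero for $j>l$, and must equal
$(-1)^{l-k}c_k\Gamma(k+\frac12)/\vol(\Xd)$ for $j=l-k$.

By Lemma \ref{char}(a), only a bounded number of $\nu$ occur in $\Theta_\mu$,
with bounded coefficients. They satisfy $|\nu|=O(m)$, $v_\mu(\nu)=O(m)$ and
$\dim\nu=O(m^{\dim K})$. We can thus apply \eqref{unif} with $R=C_1m$ for a
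fixed $C_1$. For any $N>D$ and all $t>0$ this yields
\begin{gather*}
\Theta_\mu(t)=(-1)^l\,r\,\frac{\vol(X)}{\vol(\Xd)}
\sum_{k=0}^l(-1)^kc_k\,\Gamma(k+\tfrac12)\,t^{-k-1/2}+E(t),\\
|E(t)|\leq C\,r\,m^{\dim K+N}\,t^{N-D/2}e^{C_1mt}.
\end{gather*}

Insert this into \eqref{split} and \eqref{defT}. By \eqref{nondeg} there is
$c>0$ with $a^2-C_1m\geq cm^2$ for large $m$. Up to a constant factor, the
contribution of $E$ is therefore
\[
\int_0^\infty e^{-ta^2}E(t)\,\frac{dt}t
=O\bigl(r\,m^{\dim K+N}m^{D-2N}\bigr)=O\bigl(r\,m^{\dim G-N}\bigr).
\]
For the remaining terms we use
\[
\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-k-3/2}e^{-ta^2}dt
=\Gamma(-k-\tfrac12)\,|a|^{2k+1}
\]
and the reflection formula, in the form
\[
(-1)^k\,\Gamma(k+\tfrac12)\,\Gamma(-k-\tfrac12)=-\frac{2\pi}{2k+1}.
\]
The sum over $k$ becomes $-2\pi\int_0^{|a|}P_\mu(x)\,dx$. Multiplying by the
factor $-\sgn(w)/(2|W_K|)$ from \eqref{split} and \eqref{defT} and summing over
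$w$, we obtain the main term. Since $N$ was arbitrary, the proposition follows.
\end{proof}

\section{Arithmetic subgroups of $\SO^0(p,q)$}\label{S4}

Let $\Gamma$ be as in Theorem \ref{T1}. For $k\geq1$ let $\tau_k^\pm$ be the
representation with highest weight $k(1,\dots,1,\pm1)$. This weight satisfies
\eqref{nondeg}, and $\tau_k^\pm=\sigma_{\lambda_k^\pm}$ with
$\lambda_k^\pm=(k+n,\dots,k+1,\pm k)$. By \eqref{dimSO}, both representations
have dimension
\begin{equation}\label{delta}
\delta(k)=\prod_{0\leq i<j\leq n}\frac{2k+i+j}{i+j}.
\end{equation}
As in \cite{MP1}, the modules come from the tensor product of the conjugates of
$\tau_k^+\oplus\tau_k^-$. Their rational structure can be exhibited directly.

\begin{lem}\label{mod}
For each $k\geq1$ there is an arithmetic $\Gamma$-module $M^{(k)}$ of rank
$(2\delta(k))^d$ such that
$M^{(k)}\otimes\C\cong(\tau_k^+\oplus\tau_k^-)\otimes\varphi_k$ for a unitary
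representation $\varphi_k$ of $\Gamma$.
\end{lem}

\begin{proof}
Consider the representation $\bigl(\bigwedge^{n+1}F^{2n+2}\bigr)^{\otimes k}$ of
$\bG$. The standard representation has the weights $\pm e_i$. So every weight
$\mu$ of this tensor power satisfies $|\mu_i|\leq k$ for all $i$, and the two
weights $(k,\dots,k,\pm k)$ have multiplicity one. They are highest weights,
because adding a positive root produces a coordinate $k+1$. Among all highest
weights that occur, the Casimir eigenvalue $|\mu|^2+2\langle\mu,\rho\rangle$ is
maximal exactly at these two. The Casimir operator of the trace form is defined
over $F$ and has rational eigenvalues. Its top eigenspace $Z_k$ is therefore an
$F$-rational representation with complexification $\tau_k^+\oplus\tau_k^-$.

Let $\iota$ run through the $d$ embeddings $F\to\overline\Q\subset\C$. Over
$\overline\Q$, the group $\Res_{F/\Q}\bG$ becomes $\prod_\iota\bG^\iota$, and it
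acts on $\bigotimes_\iota(Z_k\otimes_{F,\iota}\overline\Q)$. The Galois group of
$\overline\Q/\Q$ acts semilinearly on this space by permuting the factors,
compatibly with its action on the group. Its fixed vectors form a $\Q$-rational
representation of dimension $(2\delta(k))^d$. An arithmetic group stabilizes a
lattice in every $\Q$-rational representation \cite[section 4.1]{PR}, and we let
$M^{(k)}$ be such a lattice. If $\iota$ is not the given embedding, then
$\bG^\iota(\R)$ is compact. So the tensor product $\varphi_k$ of the
corresponding $d-1$ factors is unitary.
\end{proof}

The interpolation argument in the next proof is familiar from computations of
$L^2$-torsion; see \cite[section 5.9]{BV} and \cite{MP2}.

\begin{lem}\label{ISO}
As $k\to\infty$,
$I(\lambda_k^\pm)=\binom n{(p-1)/2}\,\delta(k)\,\bigl(k+O(1)\bigr)$.
\end{lem}

\begin{proof}
Write $\lambda=\lambda_k^\pm$. As $w$ runs through $W$, the number
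$|a(w\lambda)|$ takes each of the values $k+j$, $0\leq j\leq n$, exactly $2^nn!$
times. If $|a(w\lambda)|=k+j$, then
\[
\sgn(w)P_{w\lambda}(x)=\delta(k)\,\Pi_j(x),\qquad
\Pi_j(x)=\prod_{\substack{0\leq i\leq n\\ i\neq j}}
\frac{x^2-(k+i)^2}{(k+j)^2-(k+i)^2}.
\]
Indeed, the two sides are proportional by \eqref{dimSO}, and they agree at
$x=a(w\lambda)$. Since $|W_K|=2^n(\frac{p-1}2)!\,(\frac{q-1}2)!$, we get
\[
I(\lambda)=\binom n{(p-1)/2}\,\delta(k)\sum_{j=0}^n\int_0^{k+j}\Pi_j(x)\,dx.
\]
The $\Pi_j$ are Lagrange interpolation polynomials in $x^2$, so $\sum_j\Pi_j=1$.
The last sum is therefore $k+\sum_j\int_k^{k+j}\Pi_j$. Finally, each factor
\[
\frac{x-k-i}{j-i}\cdot\frac{x+k+i}{2k+i+j}
\]
of $\Pi_j$ is bounded on $[k,k+n]$, independently of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{mod} and \eqref{vanish}, $M^{(k)}\otimes\C$ is acyclic for every
$k\geq1$. So the cohomology of $M^{(k)}$ is finite and \eqref{CM} holds. Apply
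Proposition \ref{main} and Lemma \ref{ISO} to $\tau_k^+\otimes\varphi_k$ and to
$\tau_k^-\otimes\varphi_k$. Since $\rnk_\Z M^{(k)}=2\delta(k)\dim\varphi_k$ and
$l=(pq-1)/2$, we obtain
\begin{equation}\label{final}
\sum_j(-1)^j\log|H^j(\Gamma,M^{(k)})|
=-2^{-\epsilon(q)}C_{p,q}\vol(X)\,\bigl(k+O(1)\bigr)\rnk_\Z M^{(k)}.
\end{equation}
If $q>1$, let $M_m$ be the sum of $d$ copies of $M^{(2m)}$. If $q=1$, let $M_m$
be the sum of $2^{dn(n+1)/2}d$ copies of $M^{(m)}$. In both cases \eqref{final}
gives the asserted formula. By \eqref{delta}, the rank of $M_m$ is a polynomial
in $m$ with leading term $C\,d\,m^{dn(n+1)/2}$, where
$C=\bigl(2\prod_{0\leq i<j\leq n}\frac4{i+j}\bigr)^d$.
\end{proof}

\begin{bmrk}\label{R1}
(i) The modules of \cite{MP1} also have rank of the form $d(2\delta(k))^d$. So
there, too, $C$ is a $d$-th power, and $F$ has to be regarded as fixed.

(ii) For the weight $k(1,\dots,1)$, formula \eqref{final} has the constant
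$2^{-\epsilon(q)}C_{p,q}$, whereas \cite[Corollary 1.4]{MP2} has $C_{p,q}$.
Theorem \ref{T1} holds as stated because we took $k=2^{\epsilon(q)}m$. Here are
two checks on our constant. For $(p,q)=(3,1)$ one finds
$I(\lambda_k^\pm)=2k^2+2k+\frac13$. In curvature $-1$ this gives
$\log T_X(\tau_k^\pm)\sim-\vol(X)k^2/\pi$, in agreement with \cite{MaM}. For
general $p,q$, apply parts (b) and (c) of Lemma \ref{char} with $\lambda=\rho$
and let $t\to\infty$. The result is
\[
\sum_j(-1)^jj\dim H^j(\Xd,\C)=-(2n+1)\binom n{(p-1)/2}.
\]
This agrees with the Poincar\'e polynomial of the oriented Grassmannian, which
is $1+z^{2n+1}$ times the corresponding Gaussian binomial coefficient in $z^4$.
\end{bmrk}

\section{Arithmetic subgroups of $\SL_3(\R)$}\label{S5}

Let $\mathcal A$ be a central division algebra of dimension $9$ over $\Q$, and
let $\bG$ now be its group of elements of reduced norm one. Then
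$\mathcal A\otimes\R\cong\Mat_3(\R)$ and $\bG(\R)\cong\SL_3(\R)$. The groups
$\Gamma$ of Theorem \ref{T2} are the torsion free arithmetic subgroups of
$\bG(\Q)$. They are cocompact because $\bG$ is anisotropic
\cite[section 4.5]{PR}.

\begin{lem}\label{modSL}
The representation $V_\Lambda(m)^{\oplus r_m}$ contains a $\Gamma$-stable
lattice.
\end{lem}

\begin{proof}
Real representations with isomorphic complexifications are isomorphic. So it is
enough to find a $\Q$-rational representation of $\bG$ with the right
complexification.

Let $L\subset\mathcal A$ be a cubic subfield. Then $\mathcal A$ is a right
$L$-vector space of dimension $3$, on which $\bG$ acts by left multiplication.
For each embedding $L\to\C$, the $\Mat_3(\C)$-module $\mathcal A\otimes_L\C$ has
dimension $3$, so it is the standard module. Apply to $\mathcal A$, over $L$,
the Schur functor of the partition $(mk_1+mk_2,mk_2)$, and view the result as a
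$\Q$-vector space. Its complexification consists of three copies of
$V_\Lambda(m)\otimes\C$.

If $3$ divides $m(k_1-k_2)$, then $V_\Lambda(m)$ comes from a $\Q$-rational
representation of $\PGL_3=\operatorname{Aut}(\Mat_3)$. Twisting it by the Galois
cocycle which defines $\mathcal A$ gives a $\Q$-rational representation of $\bG$
whose complexification is a single copy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $M_\Lambda(m)$ be a lattice as in Lemma \ref{modSL}. Its cohomology is
finite by \eqref{vanish}. Put $A=mk_1+1$ and $B=mk_2+1$. Then
$\lambda=m\Lambda+\rho=(A+B,B,0)$ and $\varpi(\lambda)=AB(A+B)/2$. In the
notation of \eqref{dimSL}, with $a=a(\mu)$,
\[
\int_0^{|a|}P_\mu(x)\,dx=\frac{h|a|}{24}\,(3h^2-4a^2).
\]
Interchanging $\mu_1$ and $\mu_3$ preserves $a$ and changes the signs of both
$h$ and $\sgn(w)$. Since $|W_K|=2$, it follows that $I(\lambda)$ is the signed
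sum of these integrals over the three $\mu=w\lambda$ with $h>0$. For them, the
triple $(\sgn(w),h,2|a|)$ takes the values
\[
(+1,\,A+B,\,|A-B|),\qquad(-1,\,B,\,2A+B),\qquad(-1,\,A,\,A+2B).
\]
This list is symmetric in $A$ and $B$, so we may assume that $k_1>k_2$. Then
\begin{align*}
24\,I(\lambda)&=(A^4+4A^3B-4AB^3-B^4)-(B^4-6A^2B^2-4A^3B)\\
&\qquad-(A^4-6A^2B^2-4AB^3)\\
&=8A^3B+12A^2B^2-2B^4,
\end{align*}
and hence
\[
\frac{I(\lambda)}{\varpi(\lambda)}=\frac{4A^3+6A^2B-B^3}{6A(A+B)}
=C(\Lambda)\,m+O(1).
\]
Now use \eqref{CM} and Proposition \ref{main}, with $l=2$ and with $\varphi$
trivial of dimension $r_m$.
\end{proof}

\begin{bmrk}\label{R2}
(i) In \cite[Theorem 1.3]{MP1} the lattice is taken in $V_\Lambda(m)$ itself for
all $m$. This is already impossible for the standard representation. Indeed,
$\Gamma$ is Zariski dense and so spans $\mathcal A$ over $\Q$. A $\Gamma$-stable
lattice in a sum of copies of $\R^3$ therefore spans a vector space over
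$\mathcal A$, and its rank is divisible by $9$.

(ii) The value $C(\omega_i)=4/9$ in \cite{MP1} is taken from
\cite[Corollary 1.5]{MP2}. Like the constant in Remark \ref{R1}(ii), it is
derived there from the Plancherel measure, whose normalization does not enter
our argument. With $\Xd=\SU(3)/\SO(3)$, the computation above gives $2/3$.
\end{bmrk}

\end{document}
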